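\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Cc}{\check{C}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Stacks over Paracompact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The cohomology of a paracompact space $X$ can be computed in two
unusually concrete ways. One may use \v{C}ech cochains, and pass to a
single limit over the open coverings of $X$ (\cite[II.5.10]{godement}).
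When the coefficients are constant, one may instead use homotopy classes
of maps from $X$ into an Eilenberg-MacLane space. In \cite{lurie}, Lurie
shows that both descriptions survive when abelian groups are replaced by
arbitrary homotopy types. As he does, we call a presheaf of homotopy
types a {\it prestack}, and call it a {\it stack} if it has descent for
open coverings. His main result (\cite[Theorem 3.5.2]{lurie}) concerns
prestacks on a basis of paracompact open subsets of $X$ which is closed
under finite intersections. It consists of the first two assertions
below, and has the third as a consequence.

\begin{itemize}
\item For every prestack $F$, the prestack
$F^{+}(U) = \colim_{R} \lim_{V \in R} F(V)$ is a stack. Here $R$ ranges
over the covering sieves on $U$.

\item If $F$ is given by a presheaf of simplicial complexes, then its
sheafification is the stack of continuous sections of the geometric
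realization of that presheaf over $X$.

\item The cohomology of $X$ with coefficients in a homotopy type $L$ is
the set of homotopy classes of maps $X \rightarrow |L|$.
\end{itemize}

Since stacks need not satisfy Whitehead's theorem, none of this can be
checked on stalks or on homotopy sheaves. The purpose of this paper is
to give a short proof of all three assertions.

The proof in \cite{lurie} treats the first two together. It replaces an
arbitrary prestack by a presheaf of simplicial complexes, and then
deforms maps defined on the product of a disk with the nerve of a
covering, by patching local approximations over a refinement. A further
argument, comparing two topologies on $X \times |L|$, yields the third
assertion. The later treatment of the realization theorem in
\cite[\S 7.1]{htt} works with a model structure on spaces over $X$ and
with cofibrant simplicial presheaves, which are built by attaching
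cells.

We will see that the first two assertions are independent of one
another, and that each comes down to an inequality. For the first, we
observe that the supports of a partition of unity at nearby points are
nested, if ``nearby'' is suitably defined. The \v{C}ech limit of $F^{+}$
then becomes, up to {\em isomorphism}, a filtered colimit whose terms
are visibly equivalent to those defining $F^{+}$. No geometric
realization is involved. For the second, we single out the sections
whose oscillation is at most one third of their size. Every section has
this property locally, and one explicit formula deforms all such
sections to constant ones. No approximations need to be patched, and no
cells need to be attached. The same formula applies to the product
topology on $X \times |L|$, which gives the third assertion.

Several ingredients are borrowed. Coverings indexed by points were used
by Godement (\cite[II.5.8]{godement}). The sets $W_{\sigma}$ of
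\S \ref{plus} are a variant of the open stars of a barycentric
subdivision, and of the sets used in \cite[Lemma 5.9]{milnorstasheff}.
Lemma \ref{segal} is Segal's argument (\cite[Proposition 4.1]{segal}),
and is a step in both of Lurie's treatments. Lemma \ref{dense} is a case
of results in \cite[Appendix A]{dhi}, and arguments of that kind also
enter into \cite[\S 7.1]{htt}. The map $\rho$ of \S \ref{complexes} is a
classical device for making partitions of unity locally finite, usually
credited to Mather (see \cite[Appendix A.2]{dold}). What we believe to
be new are the proofs of Propositions \ref{nested} and \ref{third}. We
do not discuss the analogue of Giraud's theorem which is also proved in
\cite{lurie}; its proof has been shortened by Raptis and Sch\"{a}ppi
(\cite{rs}).

In \S \ref{prestacks} we fix our conventions and record some formal
facts. One convention deserves notice: the first assertion above
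requires $F(\emptyset)$ to be contractible, a normalization which is not
stated in \cite{lurie} (see Counterexample \ref{empty}). The proofs
occupy \S \ref{paracompact}, and use no result from \cite{lurie} or from
\cite[\S 7.1]{htt}.

\section{Prestacks on a Basis}\label{prestacks}

\subsection{Conventions}

Throughout, $X$ is a topological space and $\calB$ is a basis for its
topology, consisting of {\em nonempty} sets, such that the intersection
of two members of $\calB$ is either empty or a member of $\calB$. A
{\it prestack} is a contravariant functor from $\calB$ to the
$\infty$-category of spaces. We agree that every prestack takes the
value $\ast$ on the empty set.

For any open set $O \subseteq X$, let $h_O$ be the presheaf of sets on
$\calB$ whose value on $V$ is a point if $V \subseteq O$, and is empty
otherwise. A {\it covering sieve} on $O$ is a subpresheaf
$R \subseteq h_O$ whose members (the sets $V$ with
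$R(V) \neq \emptyset$) cover $O$. These are closed under finite
intersections. A prestack $F$ is a {\it stack} if
$F(U) \rightarrow \lim_{V \in R} F(V)$ is an equivalence for every
$U \in \calB$ and every covering sieve $R$ on $U$. A map of prestacks is
a {\it local equivalence} if it induces an equivalence on spaces of maps
into every stack. A {\it sheafification} of $F$ is a local equivalence
from $F$ to a stack.

We present prestacks by simplicial presheaves, using the standard facts
which follow (\cite[Propositions 4.2.4.4 and A.2.8.2]{htt}). Every
prestack is represented by an injectively fibrant simplicial presheaf.
Let $\Map(A,F)$ be the simplicial set whose $n$-simplices are the maps
$A \times \Delta^n \rightarrow F$. This is a Kan complex which computes
the space of maps between the associated prestacks, provided either that
$F$ is injectively fibrant, or that $F$ takes values in Kan complexes
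and $A$ is projectively cofibrant.

In particular, if $F$ is injectively fibrant then $\Map(R,F)$ computes
$\lim_{V \in R} F(V)$. Filtered colimits of simplicial sets are homotopy
colimits, so $F^{+}$ is represented by the presheaf of Kan complexes
$$ F^{+}(O) = \colim_{R} \Map(R,F), $$
where $R$ ranges over the covering sieves on $O$. We use this formula to
define $F^{+}(O)$ for {\em every} open set $O \subseteq X$. Restriction
to $O' \subseteq O$ is given by $R \mapsto R \cap h_{O'}$.

\begin{remark}
In \cite{lurie}, the empty set may belong to the basis. Since a stack is
contractible there, a map into a stack is determined by its restriction
to the nonempty members of the basis. Our convention therefore has no
effect on sheafification. It also has no effect on $F^{+}$ when
$F(\emptyset)$ is contractible. Without this condition, $F^{+}$ need not
be a stack.
\end{remark}

\begin{counterexample}\label{empty}
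Let $X = \{a,b\}$ be discrete, and let $F$ be the constant presheaf on
all four subsets of $X$ whose value is a two-element set $T$. If
$\emptyset$ is included in the sieves, then $F^{+}(X) = T \times_T T = T$,
while $F^{+}(\{a\}) = F^{+}(\{b\}) = T$ and $F^{+}(\emptyset) = \ast$.
Descent would require $F^{+}(X)$ to be $T \times T$.
\end{counterexample}

\subsection{\v{C}ech Descent}\label{cech}

Let $\calU = \{U_i\}_{i \in I}$ be a family of open sets, and choose a
linear ordering of $I$. For a nonempty finite subset
$\sigma \subseteq I$, let $U_{\sigma} = \bigcap_{i \in \sigma} U_i$, and
let $\Delta^{\sigma}$ denote the simplex with vertex set $\sigma$ (either
simplicial or topological, according to context).

Suppose that $G$ is a presheaf of Kan complexes which is defined on each
$U_{\sigma}$. We let $\Cc(\calU,G)$ be the simplicial set whose
$n$-simplices are the families of maps
$$ c_{\sigma}: \Delta^{\sigma} \times \Delta^n \rightarrow G(U_{\sigma}) $$
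such that $c_{\sigma}$ and $c_{\tau}$ induce the same map
$\Delta^{\sigma} \times \Delta^n \rightarrow G(U_{\tau})$ whenever
$\sigma \subseteq \tau$. This is the usual model for the homotopy limit
of the diagram $\sigma \mapsto G(U_{\sigma})$. Consider also the
simplicial presheaf
$$ N(\calU) = \bigcup_{\sigma} \Delta^{\sigma} \times h_{U_{\sigma}}. $$
Its value on $V$ is the full simplex on $\{ i : V \subseteq U_i \}$, so
the projection from $N(\calU)$ to the sieve $\bigcup_i h_{U_i}$ is an
objectwise equivalence.

If each $U_i$ belongs to $\calB$, then $N(\calU)$ is projectively
cofibrant and $\Map(N(\calU),G) = \Cc(\calU,G)$. Thus $\Cc(\calU,G)$
computes the limit of $G$ over the sieve generated by $\calU$. This has
two consequences.

\begin{itemize}
\item[$(a)$] The prestack $G$ is a stack if and only if
$G(U) \rightarrow \Cc(\calU,G)$ is an equivalence for every covering
$\calU$ of a set $U \in \calB$ by members of $\calB$.

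\item[$(b)$] If $G$ is defined on all open sets, and $\calU$ is a
covering of $O$ which includes $O$ itself, then
$G(O) \rightarrow \Cc(\calU,G)$ is an equivalence. (Take the basis of
all nonempty open sets; the sieve generated by $\calU$ is $h_O$.)
\end{itemize}

\subsection{Dense Subobjects}

\begin{definition}
An inclusion $A \subseteq A'$ of simplicial presheaves is {\it dense}
if, for each simplex $f$ of $A'(U)$ and each $x \in U$, there is a
neighborhood $V \in \calB$ of $x$ in $U$ such that $f|V$ lies in $A(V)$.
\end{definition}

\begin{lemma}\label{dense}
A dense inclusion is a local equivalence.
\end{lemma}

\begin{proof}
Local equivalences are closed under colimits of prestacks. A simplicial
presheaf is the homotopy colimit of its presheaves of $n$-simplices, so
we may assume that $A$ and $A'$ are presheaves of sets. Write the
prestack $A'$ as a colimit of representable prestacks $h_U$. Colimits of
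prestacks commute with pullback, so $A \rightarrow A'$ is a colimit of
the maps $A \times_{A'} h_U \rightarrow h_U$. By density, each of these
is the inclusion of a covering sieve.
\end{proof}

\section{Paracompact Spaces}\label{paracompact}

Paracompact spaces are understood to be Hausdorff. Every open covering
$\{U_i\}$ of such a space has a {\it subordinate partition of unity}: a
family of continuous functions $\phi_i \geq 0$ with sum $1$, whose closed
supports form a locally finite family and are contained in the
respective sets $U_i$.

We prove the first half of the main result in \S \ref{plus}, and the
second in \S \ref{sections} and \S \ref{complexes}. The two halves are
stated together in \S \ref{mainresult}, and constant coefficients are
treated in \S \ref{constant}.

\subsection{The Plus Construction}\label{plus}

The essential step holds on an arbitrary topological space.

\begin{proposition}\label{nested}
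Let $F$ be an injectively fibrant simplicial presheaf on $\calB$, and
let $O \subseteq X$ be open. Let
$\{\phi_i: O \rightarrow [0,1]\}_{i \in I}$ be continuous functions with
sum $1$, only finitely many of which are nonzero at any given point. Set
$O_i = \{ x \in O : \phi_i(x) > 0 \}$ and $\calO = \{O_i\}$. Then
$F^{+}(O) \rightarrow \Cc(\calO,F^{+})$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $x \in O$, let $\sigma(x) = \{ i : \phi_i(x) > 0 \}$. For a nonempty
finite set $\sigma \subseteq I$, put
$$ W_{\sigma} = \Big\{ y \in O : \phi_i(y) > 1 - \sum_{j \in \sigma} \phi_j(y)
\text{ for all } i \in \sigma \Big\}. $$
This is an open subset of $O_{\sigma}$, and $x \in W_{\sigma(x)}$. On
$W_{\sigma}$ we have $\phi_i > \phi_j$ whenever $i \in \sigma$ and
$j \notin \sigma$. It follows that
\begin{equation}\label{chain}
W_{\sigma} \cap W_{\tau} \neq \emptyset \quad \Longrightarrow \quad
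\sigma \subseteq \tau \ \text{ or } \ \tau \subseteq \sigma,
\end{equation}
since otherwise we could choose $i \in \sigma - \tau$ and
$j \in \tau - \sigma$, and obtain $\phi_i > \phi_j > \phi_i$ on the
intersection.

Consider the families $V = \{V_x\}_{x \in O}$ of members of $\calB$ with
$x \in V_x \subseteq W_{\sigma(x)}$. They are directed under shrinking.
To each of them we associate
$$ R_V = \bigcup_{x \in O} h_{V_x}, \qquad
D_V = \bigcup_{x \in O} \Delta^{\sigma(x)} \times h_{V_x} \subseteq N(\calO). $$
The projection $D_V \rightarrow R_V$ is an objectwise equivalence.
Indeed, fix $U \in \calB$ and a point $y \in U$. The sets $\sigma(x)$
with $U \subseteq V_x$ are all contained in the finite set $\sigma(y)$,
and they form a chain by (\ref{chain}). Hence $D_V(U)$ is a single
simplex if $U \in R_V$, and is empty otherwise. Every covering sieve on
$O$ contains some $R_V$, so we obtain a homotopy equivalence
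$$ F^{+}(O) = \colim_V \Map(R_V,F) \longrightarrow \colim_V \Map(D_V,F). $$

For each $\sigma$, the union
$R_V^{\sigma} = \bigcup_{x \in O_{\sigma}} h_{V_x}$ is a covering sieve
on $O_{\sigma}$, and $\Delta^{\sigma} \times R_V^{\sigma} \subseteq D_V$.
Restriction to these subobjects defines a map
$$ \theta: \colim_V \Map(D_V,F) \longrightarrow \Cc(\calO,F^{+}), $$
whose composite with the preceding equivalence is the map in the
statement. We will show that $\theta$ is an isomorphism of simplicial
sets. Note that $\Delta^{\sigma} \times \Delta^n$ is a finite simplicial
set. A map from it to $F^{+}(O_{\sigma})$ is therefore represented by a
map $\Delta^{\sigma} \times R \times \Delta^n \rightarrow F$ for some
covering sieve $R$ on $O_{\sigma}$, and two representatives of the same
map agree over a smaller covering sieve.

Suppose that $d, d': D_V \times \Delta^n \rightarrow F$ have the same
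image under $\theta$. For each $\sigma$ they agree on
$\Delta^{\sigma} \times R_{\sigma} \times \Delta^n$, for some covering
sieve $R_{\sigma} \subseteq R_V^{\sigma}$. After shrinking each $V_x$ so
that it belongs to $R_{\sigma(x)}$, we have $d = d'$. Thus $\theta$ is
injective.

Now let $\{c_{\sigma}\}$ be an $n$-simplex of $\Cc(\calO,F^{+})$, and
choose representatives
$d_{\sigma}: \Delta^{\sigma} \times R_{\sigma} \times \Delta^n \rightarrow F$.
Each $\tau$ has only finitely many subsets. Shrinking $R_{\tau}$ by
induction on the size of $\tau$, we may therefore arrange that for all
$\sigma \subseteq \tau$ we have $R_{\tau} \subseteq R_{\sigma}$ and
\begin{equation}\label{agree}
d_{\sigma} = d_{\tau} \quad \text{on } \ \Delta^{\sigma} \times R_{\tau} \times \Delta^n.
\end{equation}
Choose $V$ with $V_x \in R_{\sigma(x)}$ for every $x$. By (\ref{chain})
and (\ref{agree}), the restrictions of the maps $d_{\sigma(x)}$ to
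$\Delta^{\sigma(x)} \times h_{V_x} \times \Delta^n$ agree on pairwise
intersections. They glue to a map $d: D_V \times \Delta^n \rightarrow F$.
By (\ref{agree}) again, $d$ agrees with $d_{\sigma}$ on
$\Delta^{\sigma} \times R_V^{\sigma} \times \Delta^n$. Thus
$\theta(d) = \{c_{\sigma}\}$.
\end{proof}

\begin{proposition}\label{onestep}
If every member of $\calB$ is paracompact, then $F^{+}$ is a stack for
every prestack $F$.
\end{proposition}

\begin{proof}
We may assume that $F$ is injectively fibrant. Let $\{U_i\}$ be a
covering of $U \in \calB$ by members of $\calB$. Choose a subordinate
partition of unity $\{\phi_i\}$, and let
$O_i = \{ \phi_i > 0 \} \subseteq U_i$. We have a commutative square, in
which the limits are homotopy limits:
$$ \begin{array}{ccc}
F^{+}(U) & \longrightarrow & \lim_{\sigma} F^{+}(U_{\sigma}) \\
\downarrow & & \downarrow \\
\lim_{\tau} F^{+}(O_{\tau}) & \longrightarrow &
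\lim_{\sigma,\tau} F^{+}(U_{\sigma} \cap O_{\tau}).
\end{array} $$
The vertical maps are equivalences by Proposition \ref{nested}, applied
on $U$ and on each $U_{\sigma}$. The bottom map is an equivalence by
\S \ref{cech}$(b)$, because the covering $\{ U_i \cap O_{\tau} \}$ of
$O_{\tau}$ includes $O_{\tau}$ itself (take $i \in \tau$). Hence the top
map is an equivalence, and we conclude by \S \ref{cech}$(a)$.
\end{proof}

\subsection{Spaces of Sections}\label{sections}

Let $E \rightarrow X$ be a continuous map. We define a simplicial
presheaf $\Gamma_E$ by taking the $n$-simplices of $\Gamma_E(U)$ to be
the continuous maps $U \times \Delta^n \rightarrow E$ over $X$. Each
$\Gamma_E(U)$ is a Kan complex, since a topological simplex retracts
onto any of its horns. In the notation of \cite{lurie}, this is
$\Psi_{\calB} S(E)$.

The two homotopies written down below are given by formulas which are
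pointwise in a variable $z \in \Delta^n$ and depend on a parameter
$\lambda \in [0,1]$. Such a formula defines a simplicial homotopy: given
an $n$-simplex $\alpha$ of $\Delta^1$, regarded as a linear map
$\Delta^n \rightarrow [0,1]$, one substitutes $\lambda = \alpha(z)$.

\begin{lemma}\label{segal}
If every member of $\calB$ is paracompact, then $\Gamma_E$ is a stack.
\end{lemma}

\begin{proof}
Let $\calU = \{U_i\}$ be a covering of $U \in \calB$ by members of
$\calB$. An $n$-simplex of $\Cc(\calU,\Gamma_E)$ is a compatible family
of continuous maps
$f_{\sigma}: U_{\sigma} \times \Delta^{\sigma} \times \Delta^n \rightarrow E$
over $X$, which we regard as a single function $f(x,t,z)$. The
simplicial subset $\Gamma_E(U)$ consists of those $f$ which are
independent of $t$. Choose a subordinate partition of unity
$\phi = \{\phi_i\}$, and set
$$ (H_{\lambda} f)(x,t,z) = f(x, (1-\lambda) t + \lambda \phi(x), z). $$
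Given $x_0 \in U_{\sigma}$, let $\tau$ be the finite set of indices $i$
for which $x_0$ lies in the closed support of $\phi_i$. For $x$ near
$x_0$ we have $x \in U_{\sigma \cup \tau}$ and
$\phi(x) \in \Delta^{\tau}$. For such $x$ and for $t \in \Delta^{\sigma}$
the formula involves only $f_{\sigma \cup \tau}$, so it is continuous in
all of its variables. It defines a deformation retraction of
$\Cc(\calU,\Gamma_E)$ onto $\Gamma_E(U)$.
\end{proof}

\subsection{Simplicial Complexes}\label{complexes}

Fix a set $\Lambda$ of vertices. Let $\Delta(\Lambda)$ be the set of
finitely supported functions $t: \Lambda \rightarrow [0,1]$ with sum
$1$, topologized by the norm $\|t\| = \max_v |t_v|$. It is the union of
the simplices $\Delta^{\sigma}$, where $\sigma$ ranges over the nonempty
finite subsets of $\Lambda$.

A {\it presheaf of simplicial complexes} $K$ assigns to each
$U \in \calB$ a collection $K(U)$ of finite subsets of $\Lambda$, closed
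under passage to subsets, in such a way that $K(U) \subseteq K(V)$ when
$V \subseteq U$. These are the objects of the category
$\mathbf{CX}_{\calB}$ of \cite{lurie}. The prestack represented by $K$
is the simplicial presheaf $\Sing K$, whose $n$-simplices over $U$ are
the continuous maps from $\Delta^n$ into finite subcomplexes of
$|K(U)|$.

Let $X_{\sigma}$ be the union of the sets $U \in \calB$ with
$\sigma \in K(U)$, and let
$$ E = \bigcup_{\sigma} X_{\sigma} \times \Delta^{\sigma}
\subseteq X \times \Delta(\Lambda). $$
The {\it geometric realization} of $K$ is the set $E$ with the finest
topology for which the inclusions of the pieces
$X_{\sigma} \times \Delta^{\sigma}$ are continuous. Equivalently, it is
the colimit of the spaces $U \times \Delta^{\sigma}$ with
$\sigma \in K(U)$. It is Hausdorff when $X$ is, so it coincides with the
space denoted $|rK|$ in \cite{lurie}. We write
$$ \St_{\sigma} = \{ (x,t) \in E : t_v > 0 \text{ for all } v \in \sigma \}. $$

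\begin{definition}
A topology on the set $E$ is {\it admissible} if it has the following
properties:
\begin{enumerate}
\item The inclusions $X_{\sigma} \times \Delta^{\sigma} \rightarrow E$
and $E \rightarrow X \times \Delta(\Lambda)$ are continuous. In
particular, each $\St_{\sigma}$ is open.
\item For each $\sigma$, the formula
$((x,t),t',\lambda) \mapsto (x,(1-\lambda)t + \lambda t')$ defines a
continuous map
$\St_{\sigma} \times \Delta^{\sigma} \times [0,1] \rightarrow E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{admissible}
The topology of the geometric realization is admissible. If $K$ is
constant with value $L$, then the product topology on $E = X \times |L|$
is also admissible.
\end{lemma}

\begin{proof}
Property $(1)$ is clear in both cases. For the geometric realization,
$\coprod_{\tau} X_{\tau} \times \Delta^{\tau} \rightarrow E$ is a
quotient map. It remains so after restriction to the open set
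$\St_{\sigma}$, and after taking the product with the compact Hausdorff
space $\Delta^{\sigma} \times [0,1]$. We may therefore check $(2)$ on
each piece $X_{\tau} \times \Delta^{\tau}$. This piece meets
$\St_{\sigma}$ only if $\sigma \subseteq \tau$, and then the formula
gives a continuous map into the same piece. For $X \times |L|$, apply
this result over a point and take the product with $X$.
\end{proof}

For any admissible topology, $\Sing K$ is a subobject of $\Gamma_E$: a
singular simplex $g$ corresponds to the map $(x,z) \mapsto (x,g(z))$.

\begin{proposition}\label{third}
For any admissible topology on $E$, the inclusion
$\Sing K \subseteq \Gamma_E$ is a local equivalence.
\end{proposition}

\begin{proof}
Write an $n$-simplex of $\Gamma_E(U)$ as $(x,z) \mapsto (x,f(x,z))$,
where $f: U \times \Delta^n \rightarrow \Delta(\Lambda)$ is continuous.
Let $Q(U)$ consist of the simplices satisfying
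\begin{equation}\label{small}
\| f(x,z) - f(y,z) \| \leq \tfrac{1}{3} \| f(y,z) \|
\quad \text{for all } x,y \in U \text{ and } z \in \Delta^n.
\end{equation}
Let $C(U)$ consist of those for which $f$ is independent of $x$ and
involves only finitely many vertices. We obtain simplicial presheaves
$$ \Sing K \subseteq C \subseteq Q \subseteq \Gamma_E. $$

The first inclusion is dense. For a simplex $f$ of $C(U)$, only finitely
many sets $\sigma$ occur as supports of values of $f$, and each of them
satisfies $U \subseteq X_{\sigma}$. Any point of $U$ therefore has a
neighborhood $V$ such that they all belong to $K(V)$.

The last inclusion is also dense. For a simplex $f$ of $\Gamma_E(U)$ and
a point $u \in U$, the strict form of the inequality (\ref{small})
defines an open subset of $U \times U \times \Delta^n$ which contains
$\{(u,u)\} \times \Delta^n$. Since $\Delta^n$ is compact, this subset
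contains $V \times V \times \Delta^n$ for some neighborhood $V$ of $u$.

By Lemma \ref{dense}, it now suffices to show that each inclusion
$C(U) \subseteq Q(U)$ is a homotopy equivalence. Define
$\rho: \Delta(\Lambda) \rightarrow \Delta(\Lambda)$ by requiring
$\rho(t)_v$ to be proportional to $\max(0, t_v - \frac{1}{2}\|t\|)$, and
put $\sigma_t = \{ v : t_v \geq \frac{1}{2} \|t\| \}$. Because $t$ has
finite support, its coordinates outside $\sigma_t$ are bounded by a
constant smaller than $\frac{1}{2}\|t\|$. Consequently $\rho$ maps a
neighborhood of $t$ continuously into $\Delta^{\sigma_t}$.

Fix a point $u \in U$. For a simplex $f$ of $Q(U)$, set
$$ (H_{\lambda} f)(x,z) = (1-\lambda) f(x,z) + \lambda \, \rho(f(u,z)). $$
We claim that $(x,z,\lambda) \mapsto (x,(H_{\lambda}f)(x,z))$ is a
continuous map into $E$. Fix $(x_0,z_0)$, and let $t = f(u,z_0)$. For
$v \in \sigma_t$, the inequality (\ref{small}) gives
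$$ f(x_0,z_0)_v \geq \tfrac{1}{2}\|t\| - \tfrac{1}{3}\|t\| > 0. $$
Thus for $(x,z)$ near $(x_0,z_0)$ we have
$(x,f(x,z)) \in \St_{\sigma_t}$ and $\rho(f(u,z)) \in \Delta^{\sigma_t}$,
and the claim follows from admissibility.

The homotopy stays inside $Q(U)$: since all coordinates are nonnegative,
\begin{align*}
\| (H_{\lambda}f)(x,z) - (H_{\lambda}f)(y,z) \|
&= (1-\lambda) \| f(x,z) - f(y,z) \| \\
&\leq \tfrac{1}{3} (1-\lambda) \| f(y,z) \|
\leq \tfrac{1}{3} \| (H_{\lambda}f)(y,z) \|.
\end{align*}
It carries $C(U)$ into itself, because
$\supp \rho(t) \subseteq \supp t$. Finally, $H_0$ is the identity, and
$H_1 f$ belongs to $C(U)$: it is independent of $x$, and it involves
finitely many vertices locally on $\Delta^n$, hence globally by
compactness. Therefore $H_1$ is a homotopy inverse to the inclusion
$C(U) \subseteq Q(U)$.
\end{proof}

\subsection{The Main Result}\label{mainresult}

\begin{theorem}[Lurie]\label{main}
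Suppose that $X$ is paracompact, and that the basis $\calB$ consists of
paracompact sets.
\begin{itemize}
\item The prestack $F^{+}$ is a stack, for every prestack $F$ on
$\calB$.
\item Let $K$ be a presheaf of simplicial complexes on $\calB$, and let
$E$ be its geometric realization. Then $\Sing K \rightarrow \Gamma_E$ is
a sheafification. The same holds for any admissible topology on $E$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{onestep}. For the second, the
map is a local equivalence by Lemma \ref{admissible} and Proposition
\ref{third}, and its target is a stack by Lemma \ref{segal}.
\end{proof}

\begin{remark}
On any site, $F \rightarrow F^{+}$ is a local equivalence (see the proof
of \cite[Proposition 6.2.2.7]{htt}). Theorem \ref{main} therefore gives
an equivalence $(\Sing K)^{+} \simeq \Gamma_E$. Thus the approximation
lemma on which the original proof rests (\cite[Lemma 3.5.1]{lurie})
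becomes a consequence of the theorem.
\end{remark}

\subsection{Constant Coefficients}\label{constant}

Let $p: X \rightarrow \ast$ be the projection. For a homotopy type $L$,
the stack $p^{\ast} L$ is the sheafification of the constant prestack
with value $L$ on the collection of all open subsets of $X$, and
$p_{\ast} p^{\ast} L$ is its space of global sections.

\begin{theorem}[Lurie]\label{nice}
Let $X$ be paracompact and let $L$ be a simplicial complex. Then
$p_{\ast} p^{\ast} L$ is equivalent to the Kan complex whose
$n$-simplices are the continuous maps $X \times \Delta^n \rightarrow |L|$.
In particular, $\pi_0\, p_{\ast} p^{\ast} L \simeq [X,|L|]$.
\end{theorem}

\begin{proof}
We may assume that $X$ is nonempty. Let $\calB$ be the collection of
nonempty open $F_{\sigma}$ subsets of $X$. It contains $X$, it is closed
under nonempty finite intersections, and it is a basis by Urysohn's
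lemma. Its members are paracompact, by Michael's theorem that an
$F_{\sigma}$ subset of a paracompact space is paracompact
(\cite{michael}).

Let $j^{\ast}$ denote restriction of prestacks from the basis of all
nonempty open sets to $\calB$. It preserves stacks, by
\S \ref{cech}$(a)$. Its right adjoint is given on injectively fibrant
objects by $(j_{\ast}G)(O) = \Map(h_O,G)$, and this also preserves
stacks. Indeed, for any open covering $\calO = \{O_i\}$ of $O$ we have
$\Cc(\calO,j_{\ast}G) = \Map(N(\calO),G)$, and $N(\calO)$ is equivalent
to the dense subobject $\bigcup_i h_{O_i}$ of $h_O$; so Lemma
\ref{dense} applies. By adjunction, $j^{\ast}$ preserves local
equivalences. Hence $j^{\ast} p^{\ast} L$ is a sheafification of the
constant prestack with value $L$ on $\calB$.

By Lemma \ref{admissible} and Theorem \ref{main}, so is
$\Gamma_{X \times |L|}$. The two are therefore canonically equivalent,
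and we conclude by evaluating on $X$.
\end{proof}

\begin{remark}
Both sides of Theorem \ref{nice} depend only on the homotopy type of
$|L|$. We may therefore replace $|L|$ by any space having the homotopy
type of a CW complex, such as a metric ANR (\cite{milnor}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{dold} A. Dold, {\it Lectures on Algebraic Topology}, Springer,
1972.

\bibitem{dhi} D. Dugger, S. Hollander and D. Isaksen, {\it Hypercovers
and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136
(2004), 9--51.

\bibitem{godement} R. Godement, {\it Topologie alg\'{e}brique et
th\'{e}orie des faisceaux}, Hermann, 1958.

\bibitem{lurie} J. Lurie, {\it On $\infty$-topoi}, arXiv:math/0306109
(2003).

\bibitem{htt} J. Lurie, {\it Higher Topos Theory}, Annals of Mathematics
Studies 170, Princeton University Press, 2009.

\bibitem{michael} E. Michael, {\it A note on paracompact spaces}, Proc.
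Amer. Math. Soc. 4 (1953), 831--838.

\bibitem{milnor} J. Milnor, {\it On spaces having the homotopy type of a
CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem{milnorstasheff} J. Milnor and J. Stasheff, {\it Characteristic
Classes}, Annals of Mathematics Studies 76, Princeton University Press,
1974.

\bibitem{rs} G. Raptis and D. Sch\"{a}ppi, {\it Flat functors in higher
topos theory}, arXiv:2208.13897.

\bibitem{segal} G. Segal, {\it Classifying spaces and spectral
sequences}, Publ. Math. IH\'{E}S 34 (1968), 105--112.

\end{thebibliography}

\end{document}
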